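\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\DeclareMathOperator{\Ord}{Ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[The Local Waring Number for Different Polynomials]{The Exact Local Waring Number for Sums \\ of Different Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,\ldots,f_n$ be integer-valued polynomials of degree at most $k$, none of them constant modulo any prime. The least $n$ that forces $f_1(x_1)+\cdots+f_n(x_n)$ to represent every residue class to every modulus is determined for all $k$: it is $2^k$ when $k$ is even and $2^k-1$ when $k$ is odd. The bound $2^k$ was known when the polynomials are equal, and when $k$ exceeds an unspecified threshold. The proof attaches to each polynomial a family of generating functions in $\F_p[[T]]$ and controls their orders of vanishing with difference operators. For every $k\geq 5$, the same number of summands is shown to solve Waring's problem for different polynomials of degree $k$, and to give solutions modulo $q$ in every cube of side $Cq^{1/k}$ when the leading coefficients are prime to $q$.
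\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine how many polynomials of a given degree must be added, each in its own variable, before the sum takes every $p$-adic value.
Throughout, $p$ is a prime, $v$ is the $p$-adic valuation, and $k$ is a positive integer.
For a continuous function $g\colon\Z_p\to\Q_p$, we write $v(g)=\min_x v(g(x))$.
A polynomial $f\in\Q_p[x]$ is called {\it admissible} if its degree is at most $k$, it maps $\Z_p$ into $\Z_p$, and its values on $\Z_p$ are not all congruent modulo $p$.

The {\it local Waring number} $\Gamma_p(k)$ is the least $n$ such that
\begin{equation}\label{main}
f_1(x_1)+\cdots+f_n(x_n)=c
\end{equation}
has a solution in $\Z_p^n$ for all admissible $f_1,\ldots,f_n$ and all $c\in\Z_p$.
We put $\Gamma(k)=\sup_p\Gamma_p(k)$.
A solution of \eqref{main} is {\it nonsingular} if $f_i'(x_i)\neq 0$ for some $i$.

The problem goes back to Hua \cite{Hua}, who considered $f_1=\cdots=f_n$.
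He proved that $(k-1)2^{k+1}$ summands suffice, and found a polynomial that needs $2^k$ summands for even $k$ and $2^k-1$ for odd $k$.
Mit'kin \cite{Mitkin} showed that no single polynomial of degree $k\geq4$ needs more; see also Yu \cite{Yu} and Ford \cite{Ford} for Waring's problem with one polynomial.
For different polynomials, Mit'kin obtained the bound $(k-1)2^{k+1}$ in general, and the bound $2^k$ for all sufficiently large $k$, without saying how large.
We quote his results from the recent paper of Cochrane, Kydoniatis, Ostergaard, Spencer, and Wilson \cite{CKOSW}, where the best bound recorded for $p=2$ and arbitrary $k$ is still of order $k2^k$.

Those authors also ask for solutions in small cubes.
They show that the congruence modulo $q$ corresponding to \eqref{main} is soluble in every cube of side $c(\epsilon,k)q^{1/k+\epsilon}$ when
\[
n>\max\left\{\tfrac43k^42^{38k/17},\ 4k(k-1)/\epsilon\right\},
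\]
provided that the $f_i$ have integer coefficients, degree $k$, and leading coefficients prime to $q$, and are nonconstant modulo each prime factor of $q$.
The side $q^{1/k}$ had been reached earlier with an inexplicit number of variables; see the introduction of \cite{CKOSW}.

We prove that Hua's example is the worst case in every degree, even when the polynomials are different.
Here is the idea.
A linear combination of the values of a polynomial, taken in the group algebra of $\Z/p^m\Z$ over $\F_p$, is a truncated power series.
Adding polynomials in separate variables multiplies these series, so their orders of vanishing add, and a product of order exactly $p^m-1$ involves every residue class.
This use of a group algebra in characteristic $p$ is due to Olson \cite{Olson}.
We pass to the inverse limit over $m$, as Cowan, Katz, and White \cite{CKW} did for generating functions with complex coefficients.
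Our problem then becomes one of writing $p^m-1$ as a sum of orders, one supplied by each polynomial, and for this purpose the polynomials need not resemble one another.

Most polynomials supply so many orders that little more than $2^{k-1}$ of them are enough when $k$ is large.
The exceptions take only two values modulo $2^k$, as Hua's polynomial does.
We show that each exception makes up for this by taking all values in a coset of $2^k\Z_2$, unless $k+2$ is a power of $2$, when two exceptions are used together.

The results are stated in Section \ref{results}.
Section \ref{theory} develops the generating functions and their orders.
Section \ref{local} proves the local theorems, using an analysis of the exceptional polynomials that is carried out in Section \ref{extremal}.
Section \ref{circle} contains the applications, and the Appendix treats the degrees $k\leq3$.

\section{Results: Sums of Different Polynomials}\label{results}

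\subsection{Hua's Example}\label{example}

Let $\chi(x)=(1-(-1)^x)/2$ be the indicator function of the odd $2$-adic integers.
Its expansion is $\chi(x)=\sum_{j\geq1}(-2)^{j-1}\binom xj$, and Hua's polynomial is the truncation
\[
H_k(x)=\sum_{j=1}^k(-2)^{j-1}\binom xj\equiv\chi(x)+2^k\binom x{k+1}\pmod{2^{k+1}}.
\]
Its values modulo $2^k$ are $0$ and $1$, so $2^k-1$ summands are needed to represent $-1$.
If $k$ is even, then $\binom x{k+1}$ is even for even $x$.
A sum of $2^k-1$ values that is divisible by $2^k$ has only even arguments, and is therefore divisible by $2^{k+1}$.
So $2^k$ summands are needed when $k$ is even.

\subsection{The Local Waring Number}

\begin{theorem}\label{exact}
For every $k\geq1$,
\[
\Gamma(k)=\Gamma_2(k)=\begin{cases}2^k&\text{if $k$ is even,}\\2^k-1&\text{if $k$ is odd.}\end{cases}
\]
If $n\geq\Gamma(k)$ and $(k,n)\neq(2,4)$, then \eqref{main} has a nonsingular solution for every $p$, all admissible $f_1,\ldots,f_n$, and every $c\in\Z_p$.
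\end{theorem}
This is proved in Section \ref{proofexact}.
The excluded pair is a true exception, since a sum of four squares vanishes only at the origin of $\Z_2^4$.
At odd primes we have the following bound.

\begin{theorem}\label{odd}
Let $p$ be odd and $k\geq2$, and put $\kappa=\ceil{k/(p-1)}$ and $\lambda=\floor{\log_p(k-1)}$.
For admissible $f_1,\ldots,f_n$, equation \eqref{main} has a nonsingular solution whenever
\[
n\geq p^\kappa+(p-1)\sum_{i=1}^{\lambda}p^{\ceil{\kappa/p^i}-1}.
\]
If $p>k$, then $n\geq2k$ is also sufficient.
\end{theorem}
This is proved in Section \ref{proofodd}.

\subsection{Congruences in Small Cubes}

A {\it cube of side $B$} is a product of $n$ sets, each consisting of $B$ consecutive integers.

\begin{theorem}\label{cubes}
Let $k\geq2$ and $U\geq1$, and let $n\geq\max\{\Gamma(k),k^2+k+1\}$.
There is a constant $C=C(k,U)$ with the following property.
Let $q\geq1$, and let $f_1,\ldots,f_n\in\Z[x]$ have degree $k$ and leading coefficients $u_i$ with $\gcd(u_i,q)\leq U$.
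Suppose that no $f_i$ is constant as a function modulo any prime factor of $q$.
Then for every $c\in\Z$, every cube of side at least $Cq^{1/k}$ contains a solution of
\[
f_1(x_1)+\cdots+f_n(x_n)\equiv c\pmod q.
\]
\end{theorem}
This is proved in Section \ref{proofcubes}.
The case $U=1$ is the setting of \cite{CKOSW}.
The exponent $1/k$ cannot be lowered, as one sees from $f_i=x^k$ and a cube at the origin.
For $k\geq5$ the condition on $n$ is just $n\geq\Gamma(k)$.
This cannot be weakened either, because an odd multiple of $H_k$ has integer coefficients and so satisfies the hypotheses for $q=2^{k+1}$ and a suitable $U$.
When $k$ is a power of $2$, its leading coefficient is odd, and $U=1$ will do.
Table \ref{values} gives the first few values.

\begin{table}[ht]
\caption{Numbers of Summands}\label{values}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$k$&2&3&4&5&6&7&8\\
\hline\hline
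earlier local bound $(k-1)2^{k+1}$&8&32&96&256&640&1536&3584\\
\hline
$\Gamma(k)$&4&7&16&31&64&127&256\\
\hline
$n$ in Theorem \ref{cubes}&7&13&21&31&64&127&256\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Waring's Problem}

\begin{theorem}\label{waring}
Let $k\geq5$ and $n=\Gamma(k)$.
Let $f_1,\ldots,f_n\in\Q[x]$ be integer-valued polynomials of degree $k$ with positive leading coefficients, none of them constant modulo any prime.
Then every sufficiently large integer equals $f_1(x_1)+\cdots+f_n(x_n)$ for some positive integers $x_1,\ldots,x_n$.
\end{theorem}
This is proved in Section \ref{proofwaring}.
The polynomial $(-1)^{k-1}H_k$ shows that $n$ cannot be reduced.
We do not prove this global statement for $k=3$ or $4$, where $\Gamma(k)$ is too small for the mean value estimate that we use.

\section{The Theory of Generating Functions Modulo $p$}\label{theory}

In this section $k\geq2$, and for every prime $p$ we put
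\[
\kappa=\ceil{k/(p-1)},\qquad\lambda=\floor{\log_p(k-1)}.
\]

\subsection{Generating Functions and Their Orders}

In the ring $\F_p[[T]]$, let $z^a=(1+T)^a$ for $a\in\Z_p$.
Since $z^{p^m}=1+T^{p^m}$, the quotient by $T^{p^m}$ is the group algebra of $\Z/p^m\Z$, and the elements $z^a$ with $0\leq a<p^m$ form a basis of it.

A {\it generating function} on a nonempty set $V\subseteq\Z_p$ is a finite sum $\sum_{a\in V}c_az^a$ with $c_a\in\F_p$.
The {\it order} of a nonzero generating function is the exponent of the highest power of $T$ dividing it.
Let $\Ord(V)$ be the set of these orders, and write $\Ord(f)$ for $\Ord(f(\Z_p))$.
Note that $0$ is always an order.

\begin{lemma}\label{orders}
If $a,a'\in V$ and $v(a-a')=b<\infty$, then $p^b\in\Ord(V)$.
If $V$ meets $s$ classes modulo $p$, then $0,1,\ldots,s-1\in\Ord(V)$.
\end{lemma}
\begin{proof}
Write $a-a'=p^bu$.
Then $z^a-z^{a'}=z^{a'}((1+T^{p^b})^u-1)$ has order $p^b$.
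For the second statement, let $a_1,\ldots,a_s\in V$ be distinct modulo $p$.
The coefficient of $T^i$ in $z^a$ is $\binom ai$, and the matrix $\bigl(\binom{a_j}i\bigr)$ with $0\leq i<s$ is invertible modulo $p$ by Vandermonde's formula.
So the first $s$ coefficients of a generating function can be prescribed at will.
\end{proof}

\begin{lemma}\label{cover}
If $e_i\in\Ord(V_i)$ and $\sum_ie_i=p^m-1$, then the sumset of the $V_i$ meets every class modulo $p^m$.
\end{lemma}
\begin{proof}
The product of generating functions of orders $e_i$ on the $V_i$ is a generating function on the sumset.
Modulo $T^{p^m}$, it is a nonzero constant times
$T^{p^m-1}=(z^{p^m}-1)/(z-1)=\sum_{0\leq a<p^m}z^a$, in which every basis element occurs.
\end{proof}

We write $f_1\oplus\cdots\oplus f_n$ for the left side of \eqref{main}.
A polynomial $F$ in any number of variables {\it smoothly covers} a set if each element of the set is the value of $F$ at a $\Z_p$-point where some partial derivative is nonzero.
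Lemma \ref{cover} has this immediate consequence.

\begin{corollary}\label{smooth}
Suppose that $F$ smoothly covers $V+p^m\Z_p$.
If $e_0\in\Ord(V)$ and $e_i\in\Ord(f_i)$ satisfy $e_0+\cdots+e_n=p^m-1$, then $F\oplus f_1\oplus\cdots\oplus f_n$ smoothly covers $\Z_p$.
\end{corollary}

\subsection{Levels}

Call an integer $b$ a {\it level} of $f$ if $b=v(f(x)-f(y))$ for some $x,y\in\Z_p$.
Each level $b$ gives the order $p^b$ by Lemma \ref{orders}.
To find levels, we use the operators
\[
\Delta_jg(x)=g(x+p^j)-g(x),\qquad\Delta=\Delta_0,
\]
which satisfy $\Delta_j=(1+\Delta)^{p^j}-1$.
For admissible $f$, put
\[
a_j=v(\Delta_jf),\qquad\alpha=v(f').
\]
Each $a_j$ is a level of $f$.
We have $0=a_0\leq a_1\leq\cdots$, and $a_j\to\infty$ by uniform continuity.
A bound of the same kind as \eqref{second} below was used by Mit'kin; see \cite[\S3]{CKOSW}.

\begin{lemma}\label{gaps}
If $f$ is admissible, then for all $j\geq0$,
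\begin{enumerate}[(i).]
\item\label{first} $a_{j+1}\leq a_j+\ceil{\kappa/p^j}$,
\item\label{second} $a_j\leq\kappa-1+j$, and
\item\label{third} $\alpha\leq\kappa-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $e\geq1$, let $R_e$ be the ring of formal series $\sum_ic_i\Delta^i$ over $\Q_p$ with $v(c_i)\geq-i/e$ for all $i$.
An element of $R_e$ with constant term $1$ is invertible in $R_e$.
If $g$ is a polynomial of degree less than $k$, then $\Delta^kg=0$ and $v(\Delta^ig)\geq v(g)$.
Hence
\begin{equation}\label{loss}
v(\Psi g)\geq v(g)-\floor{(k-1)/e}=v(g)+1-\ceil{k/e}\qquad\text{for }\Psi\in R_e.
\end{equation}

The quotient $\Delta_{j+1}/\Delta_j$ is a cyclotomic polynomial evaluated at $1+\Delta$.
As a polynomial in $\Delta$, it is Eisenstein of degree $e_j=(p-1)p^j$ with constant term $p$.
So it equals $p\Psi_j$ for a unit $\Psi_j$ of $R_{e_j}$.
Apply \eqref{loss} to $p\Delta_jf=\Psi_j^{-1}\Delta_{j+1}f$ to obtain \eqref{first}, noting that $\ceil{k/e_j}=\ceil{\kappa/p^j}$.

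Every $R_{e_j}$ is contained in $R_{p-1}$.
Apply \eqref{loss} with $e=p-1$ to $p^j\Delta f=(\Psi_0\cdots\Psi_{j-1})^{-1}\Delta_jf$ to obtain \eqref{second}.

Finally, $f'=\log(1+\Delta)f=\Psi\Delta f$, where $\Psi=\sum_{i\geq0}(-\Delta)^i/(i+1)$.
This $\Psi$ is a unit of $R_{p-1}$, because $v(i+1)\leq i/(p-1)$.
Apply \eqref{loss} to $\Delta f=\Psi^{-1}f'$ to obtain \eqref{third}.
\end{proof}

\begin{corollary}\label{near}
If $f$ is admissible and $a_i\leq m$, then $f$ has a level $b$ with
$m+1-\ceil{\kappa/p^i}\leq b\leq m$.
The hypothesis always holds for $m=\kappa-1+i$.
\end{corollary}
\begin{proof}
Take $b=a_j$, where $j\geq i$ is the largest index with $a_j\leq m$, and use Lemma \ref{gaps}.
\end{proof}

\subsection{Hensel's Lemma}

\begin{lemma}\label{hensel}
Let $\rho=\lambda+1$ if $p$ is odd, and $\rho=\lambda+2$ if $p=2$.
An admissible $f$ smoothly covers a coset of $p^{\alpha+\rho}\Z_p$, and hence a coset of $p^{\kappa-1+\rho}\Z_p$.
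\end{lemma}
\begin{proof}
On polynomials of degree less than $k$, differentiation is $\sum_{1\leq i<k}(-1)^{i-1}\Delta^i/i$, so it lowers $v$ by at most $\lambda$.
Thus $v(f^{(i)})\geq\alpha-(i-1)\lambda$ for $i\geq1$.
Choose $x_0$ with $v(f'(x_0))=\alpha$.
Since $v(i!)\leq(i-1)/(p-1)$, the coefficient of $y^i$ in $f(x_0+p^\rho y)$ has valuation at least
\[
\alpha+\rho+(i-1)\left(\rho-\lambda-\frac1{p-1}\right),
\]
which exceeds $\alpha+\rho$ when $i\geq2$.
So $p^{-\alpha-\rho}(f(x_0+p^\rho y)-f(x_0))$ is congruent modulo $p\Z_p[y]$ to a unit times $y$.
It therefore maps $\Z_p$ onto $\Z_p$, and its derivative has no zero there.
The last assertion follows from Lemma \ref{gaps}\eqref{third}.
\end{proof}

\subsection{Assembling Orders}

\begin{lemma}\label{assemble}
Let $0\leq m_0\leq M$, and let $g_m$ be a positive integer for $m_0\leq m<M$.
Let $f_1,\ldots,f_n$ be admissible, and suppose that each has a level in $[m+1-g_m,m]$ for every such $m$.
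If $f_1$ smoothly covers a coset of $p^M\Z_p$ and
\[
n\geq p^{m_0}+(p-1)\sum_{m_0\leq m<M}p^{g_m-1},
\]
then $f_1\oplus\cdots\oplus f_n$ smoothly covers $\Z_p$.
\end{lemma}
\begin{proof}
Take any $p^{g_m-1}$ of the polynomials.
Each has an order that is a power of $p$ between $p^{m+1-g_m}$ and $p^m$, and these orders sum to at least $p^m$.
Add them from largest to smallest.
Each term divides both $p^m$ and the sum of its predecessors, so some partial sum equals $p^m$ exactly.
Now write
\[
p^M-1=(p^{m_0}-1)+(p-1)\sum_{m_0\leq m<M}p^m.
\]
Use $p^{m_0}-1$ of $f_2,\ldots,f_n$ with order $1$, and use $p-1$ further groups of size $p^{g_m-1}$ for each $m$.
Give order $0$ to every polynomial that is left over, and apply Corollary \ref{smooth}.
\end{proof}

\section{Sums of Polynomials over $\Z_p$}\label{local}

\subsection{Proof of Theorem \ref{odd}}\label{proofodd}

By Lemma \ref{hensel}, we may take $M=\kappa+\lambda$ in Lemma \ref{assemble}.
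Take $m_0=\kappa$.
For $m=\kappa-1+i$ with $1\leq i\leq\lambda$, Corollary \ref{near} allows $g_m=\ceil{\kappa/p^i}$.
This gives the first bound.

Now let $p>k$, so that $M=1$.
An admissible polynomial is a $\Z_p$-linear combination of the $\binom xj$ with $j\leq k$, so it lies in $\Z_p[x]$ and takes each value modulo $p$ at most $k$ times.
It therefore takes at least $s=\ceil{p/k}\geq2$ values, and has the orders $0,\ldots,s-1$.
Since $(2k-1)(s-1)\geq sk-1\geq p-1$, we can choose orders of $f_2,\ldots,f_{2k}$ with sum $p-1$.
Corollary \ref{smooth} completes the proof. \qed

\subsection{Ordinary Polynomials over $\Z_2$}

Let $p=2$, so that $\kappa=k$ and $a_1\leq k$.
We call an admissible polynomial {\it extremal} if $a_1=k$, and {\it ordinary} otherwise.

\begin{proposition}\label{ordinary}
If $k\geq3$, then the direct sum of any $2^k-1$ ordinary polynomials smoothly covers $\Z_2$.
\end{proposition}
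\begin{proof}
The case $k=3$ is Lemma \ref{cubic2} in the Appendix, so let $k\geq4$.
In Lemma \ref{assemble}, take $m_0=k-1$ and, by Lemma \ref{hensel}, $M=k+\lambda+1$.
Because $a_1\leq k-1$, Corollary \ref{near} allows $g_{k-1}=\ceil{k/2}$.
It also allows $g_{k-1+i}=\ceil{k/2^i}$ for $1\leq i\leq\lambda+1$.
So the number of polynomials needed is at most
\[
2^{k-1}+2^{\ceil{k/2}-1}+\sum_{i=1}^{\lambda+1}2^{\ceil{k/2^i}-1}.
\]
This is $13$ for $k=4$ and $27$ for $k=5$.
For $k\geq6$ it is at most $2^{k-1}+(\lambda+2)2^{\ceil{k/2}-1}$, which is less than $2^k$ because $\lambda+2<2^{\floor{k/2}}$.
\end{proof}

For extremal polynomials, we prove the following in Section \ref{extremal}.

\begin{proposition}\label{thick}
Let $p=2$ and $k\geq3$.
\begin{enumerate}[(i).]
\item If $k$ is odd, an extremal polynomial smoothly covers two cosets of $2^k\Z_2$ with odd difference.
\item If $k$ is even and $k+2$ is not a power of $2$, an extremal polynomial smoothly covers a coset of $2^k\Z_2$.
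\item If $k+2$ is a power of $2$, the direct sum of any two extremal polynomials smoothly covers two cosets of $2^k\Z_2$ with odd difference.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{exact}}\label{proofexact}

The lower bound was given in Section \ref{example}.
Let $n$ be $2^k$ or $2^k-1$ according as $k$ is even or odd.
We show that \eqref{main} is soluble, and has a nonsingular solution if $k\neq2$.
This is enough: with more polynomials, we fix the extra variables at points where the derivatives do not vanish.
The case $k=1$ is clear, since an admissible polynomial is then $ux+b$ with $u$ a unit.

Suppose first that $p$ is odd.
If $p>k$, Theorem \ref{odd} applies because $2k\leq n$.
Let $p\leq k$, and let $N$ be the first bound in Theorem \ref{odd}.
Now $\kappa\geq2$, so $\ceil{\kappa/p^i}\leq\kappa-1$ for $i\geq1$, and
\[
N\leq(p+\lambda)p^{\kappa-1}\leq(p+\lambda)p^{(k-1)/(p-1)}.
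\]
If $p\geq5$, then $p+\lambda\leq k$ and $p^{1/(p-1)}<3/2$, so $N<k(3/2)^{k-1}<2^k$.
If $p=3$ and $k\geq7$, then $N\leq(3+\log_3(k-1))3^{(k-1)/2}<2^k$.
If $p=3$ and $k=4,5,6$, then $N=11,29,29$ respectively.
So $N\leq2^k-1$ in all these cases.
The remaining case $p=k=3$ is Lemma \ref{cubic3}.

Now let $p=2$.
The case $k=2$ is Lemma \ref{quadratic}, so let $k\geq3$.
Every admissible polynomial has the order $1$.
By Corollary \ref{smooth}, a smoothly covered coset of $2^k\Z_2$ can be completed to all of $\Z_2$ with $2^k-1$ further polynomials.
Two such cosets with odd difference contribute an order $1$ of their own, and need only $2^k-2$ further polynomials.
The totals in the three cases of Proposition \ref{thick} are thus
\[
1+(2^k-2),\qquad1+(2^k-1),\qquad2+(2^k-2),
\]
and each is equal to $n$.
If there are too few extremal polynomials for that proposition to apply, then at least $2^k-1$ of the $f_i$ are ordinary, and Proposition \ref{ordinary} applies instead. \qed

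\section{Extremal Polynomials}\label{extremal}

In this section $p=2$, $k\geq3$, and $f$ is extremal.
Then $f$ has period $2$ modulo $2^k$, so
\[
f(x)=f(0)+u\chi(x)+2^kh(x),
\]
where $u=f(1)-f(0)$ is odd and $h\colon\Z_2\to\Z_2$ is continuous.
For $i>k$ we have $\Delta^if=0$ and $\Delta^i\chi(x)=(-2)^{i-1}(-1)^x$.
Hence
\begin{equation}\label{tail}
v(\Delta^ih(x))=i-k-1\qquad\text{for all $i>k$ and all $x\in\Z_2$.}
\end{equation}

Define $\ell\geq2$ by $2^\ell\leq k+1<2^{\ell+1}$, and let $e=k+1-2^\ell$.
Let $\phi\colon\Z_2\to\F_2$ be the reduction of $\Delta^{2^\ell}h$.
By \eqref{tail},
\begin{equation}\label{top}
\Delta^e\phi(x)=1\qquad\text{for all }x.
\end{equation}
On functions with values in $\F_2$, we have $\Delta_j=\Delta^{2^j}$.
Since $e<2^\ell$, it follows from \eqref{top} that $\phi$ has period $2^\ell$.

\subsection{Differences of High Order}

\begin{lemma}\label{digits}
Let $j\geq0$.
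Put $\varepsilon_j=1$ if $j\geq1$ and $k+2$ is a power of $2$, and $\varepsilon_j=0$ otherwise.
Then
\[
\Delta_{\ell+j}f(x)\equiv2^{k+j}(\phi(x)+\varepsilon_j)\pmod{2^{k+j+1}}.
\]
\end{lemma}
\begin{proof}
We have
\[
2^{-k}\Delta_{\ell+j}f=\Delta_{\ell+j}h=\sum_{i=1}^{2^{\ell+j}}\binom{2^{\ell+j}}i\Delta^ih,
\]
and the binomial coefficient has valuation $\ell+j-v(i)$.
Work modulo $2^{j+1}$.
The terms with $2^\ell\nmid i$ vanish, and the term with $i=2^\ell$ is $2^j\phi$.
For $i=2^\ell s$ with $s\geq2$, equation \eqref{tail} shows that the term has valuation
\[
j-v(s)+2^\ell s-k-1\geq j-v(s)+2^\ell(s-2)+1
\]
at every point, with equality if and only if $k+2=2^{\ell+1}$.
For $s\geq3$ this exceeds $j$.
The term with $s=2$ is present only when $j\geq1$.
Its valuation is then $j$ if $k+2=2^{\ell+1}$, and is greater than $j$ otherwise.
\end{proof}

\begin{lemma}\label{onto}
Suppose that $v(\Delta_{a+j}f(x))=b+j$ for all $j\geq0$ and all $x\in x_0+2^a\Z_2$.
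Then $f$ smoothly covers $f(x_0)+2^b\Z_2$.
\end{lemma}
\begin{proof}
Let $c\in f(x_0)+2^b\Z_2$.
If $f(x_j)\equiv c\pmod{2^{b+j}}$, then one of $x_j$ and $x_j+2^{a+j}$ satisfies the same congruence modulo $2^{b+j+1}$; call it $x_{j+1}$.
The limit $x$ has $f(x)=c$.
Moreover $f'(x)=\lim_j2^{-a-j}\Delta_{a+j}f(x)$ has valuation $b-a$, so it is not zero.
\end{proof}

\subsection{Proof of Proposition \ref{thick}}

Suppose that $k+2$ is not a power of $2$.
If $\phi(x)=1$, then Lemmata \ref{digits} and \ref{onto} show that $f$ smoothly covers $f(x)+2^k\Z_2$.
Such an $x$ exists by \eqref{top}, which proves (ii).
If $k$ is odd, then $e$ is even, and \eqref{top} says that $\Delta_1^{e/2}\phi=1$ everywhere.
The operator $\Delta_1$ only involves translation by $2$, so $\phi$ cannot vanish on all even integers or on all odd integers.
Thus $\phi(x)=1$ for an even $x$ and for an odd $x$.
As $u$ is odd, this proves (i).

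Now suppose that $k+2=2^{\ell+1}$.
Lemmata \ref{digits} and \ref{onto} give two alternatives.
\begin{itemize}
\item If $\phi(x)=0$, then $f$ smoothly covers $f(x)+2^{k+1}\Z_2$.
\item If $\phi(x)=1$, then $f(x+2^\ell)\equiv f(x)+2^k\pmod{2^{k+1}}$.
\end{itemize}
Here $e=2^\ell-1$, so \eqref{top} says that the sum of $\phi$ over the classes modulo $2^\ell$ is $1$.
Hence its sum over the classes of one parity is $1$.
There are $2^{\ell-1}$ such classes, an even number, so $\phi$ takes both values on the integers of that parity.

Let $f_1$ and $f_2$ be extremal, with associated functions $\phi_1$ and $\phi_2$, and let $A$ be a class modulo $2$ on which $\phi_1$ takes both values.
For each $x_2\in\{0,1\}$, choose $x_1\in A$ with $\phi_1(x_1)\neq\phi_2(x_2)$.
The two alternatives together show that $f_1\oplus f_2$ smoothly covers $f_1(x_1)+f_2(x_2)+2^k\Z_2$.
Since $f_1$ is constant modulo $2^k$ on $A$ and $f_2(1)-f_2(0)$ is odd, the two resulting cosets have odd difference.
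This proves (iii). \qed

\section{Small Cubes and Waring's Problem}\label{circle}

The arguments in this section are standard uses of the circle method; the new ingredient is Theorem \ref{exact}.
We write $\mathbf e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$.
Let $k\geq2$, $K=k(k+1)$, and $n=\max\{\Gamma(k),K+1\}$.
Any further variables in Theorem \ref{cubes} may be fixed arbitrarily in the cube.

\subsection{Local Densities}

Let $\sigma(p^m)$ be $p^m$ times the Haar volume of the set of points in $\Z_p^n$ at which \eqref{main} holds modulo $p^m$.

\begin{lemma}\label{density}
There is an $\eta=\eta(p,k)>0$ such that $\sigma(p^m)\geq\eta$ for all $m$, all $c\in\Z_p$, and all admissible $f_1,\ldots,f_n$.
\end{lemma}
\begin{proof}
The set of data $(f_1,\ldots,f_n,c)$ is compact, so it suffices to find $\eta$ for a neighborhood of given data.
Theorem \ref{exact} supplies a solution $x^*$ with, say, $v(f_1'(x_1^*))=\beta<\infty$.
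For a large enough $r$, the polynomial $p^{-\beta-r}(f_1(x_1^*+p^ry)-f_1(x_1^*))$ is a unit times $y$ modulo $p\Z_p[y]$, and so is an isometry of $\Z_p$.
This remains true when $f_1$ is perturbed slightly.
For nearby data, and for $x_2,\ldots,x_n$ in fixed small balls about $x_2^*,\ldots,x_n^*$, the number $c-\sum_{i\geq2}f_i(x_i)$ lies in $f_1(x_1^*)+p^{\beta+r}\Z_p$.
The $x_1$ that solve the congruence then have volume at least $p^{-r-m}$.
\end{proof}

\subsection{Exponential Sums}

Let $g(x)=\sum_{j=0}^k\theta_jx^j$ be a real polynomial, let $B\geq1$, and put $S=B^{-1}\sum_{1\leq x\leq B}\mathbf e(g(x))$.
We use four known estimates, whose implied constants depend only on $k$ and $\epsilon$.
\begin{enumerate}[(a).]
\item\label{vmvt} The system $\sum_{i=1}^{K/2}(x_i^j-y_i^j)=0$ for $1\leq j\leq k$ has $O(B^{K/2+\epsilon})$ integer solutions in $[1,B]$ \cite{BDG,Wooley}. By orthogonality, the same bound holds for any integer right sides.
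\item\label{inverse} There is an $A=A(k)$ such that if $|S|\geq\delta>0$, then there are integers $s\geq1$ and $b_1,\ldots,b_k$ for which $h=s+\sum_{j=1}^kB^j|s\theta_j-b_j|$ is $O(\delta^{-A})$ \cite[Proposition 4.3]{GT}.
\item\label{major} If $\gcd(s,b_1,\ldots,b_k)=1$ and $h$ is defined as in \eqref{inverse}, then $S\ll h^{-1/(k+1)}+h/B$ \cite[Theorems 7.1--7.3]{Vaughan}.
\item\label{complete} If $\gcd(s,b_1,\ldots,b_k)=1$, then the mean of $\mathbf e(\sum_jb_jx^j/s)$ over $x$ modulo $s$ is $O(s^{-1/(k+1)})$ \cite[Theorem 7.1]{Vaughan}.
\end{enumerate}

\begin{lemma}\label{weyl}
There are constants $\tau>0$ and $C_0\geq1$, depending only on $k$, such that if $|S|\geq\delta\geq B^{-\tau}$, then $\|s\theta_k\|\leq HB^{-k}$ for some positive integer $s\leq H$, where $H=C_0\delta^{-k-1}$.
\end{lemma}
\begin{proof}
Take $s,b_1,\ldots,b_k$ from \eqref{inverse} and remove their common factor, which can only decrease $h$.
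With $\tau=1/(2A+2)$ we have $h/B\ll\delta B^{-1/2}$.
For large $B$, estimate \eqref{major} therefore gives $h\ll\delta^{-k-1}$.
For bounded $B$, take $s=1$.
\end{proof}

\subsection{Proof of Theorem \ref{cubes}}\label{proofcubes}

After translating the variables, we may assume that the cube is $[1,B]^n$, with $B\geq Cq^{1/k}$ and $C\geq1$.
Implied constants depend only on $k$, $U$, and $\epsilon$.
For $a$ modulo $q$, let $S_i(a)=B^{-1}\sum_{x=1}^B\mathbf e(af_i(x)/q)$.
The number $N$ of solutions in the cube satisfies
\begin{equation}\label{fourier}
qB^{-n}N=\sum_{a\bmod q}\mathbf e(-ac/q)\prod_{i=1}^nS_i(a).
\end{equation}

We first show that
\begin{equation}\label{moment}
\sum_{a\bmod q}|S_i(a)|^{n-1/2}\ll1.
\end{equation}
The quantity $q^{-1}B^K\sum_a|S_i(a)|^K$ counts solutions of $\sum_{t=1}^{K/2}(f_i(x_t)-f_i(y_t))\equiv0\pmod q$.
The sums $\sum_t(x_t^j-y_t^j)$ with $j<k$ can be chosen in $O(B^{k(k-1)/2})$ ways, and then the congruence leaves $O(B^k/q)$ choices for $j=k$.
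So \eqref{vmvt} gives $\sum_a|S_i(a)|^K\ll B^\epsilon$.
It follows that the terms with $|S_i(a)|<B^{-\tau}$ contribute $O(1)$ to \eqref{moment}.

If $|S_i(a)|\geq\delta\geq B^{-\tau}$, then Lemma \ref{weyl} gives $su_ia\equiv t\pmod q$ with $1\leq s\leq H$ and $|t|\leq H$.
For each $s$, at most $2H+\gcd(su_i,q)\leq2H+HU$ residues $a$ satisfy such a congruence.
Thus there are $O(\delta^{-2k-2})$ such $a$ in all.
Since $2k+2<n-1/2$, a dyadic summation proves \eqref{moment}.

Now fix a small $\delta>0$, let $H=C_0\delta^{-k-1}$ and $P=UH$, and take $C$ so large that $C^k>H$ and $C^{-\tau}\leq\delta$.
Let $d(a)$ be the denominator of $a/q$ in lowest terms.
If $|S_1(a)|\geq\delta$, then $\|su_1a/q\|\leq HB^{-k}<1/q$ for some $s\leq H$.
This forces $d(a)\mid su_1$, so $d(a)\leq P$.
By H\"older's inequality and \eqref{moment}, the terms of \eqref{fourier} with $d(a)>P$ therefore total $O(\delta^{1/2})$.

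Let $G_i(a)$ be the mean of $\mathbf e(af_i(x)/q)$ over a full period.
There are at most $P^2$ residues with $d(a)\leq P$, and for these $S_i(a)=G_i(a)+O(P/B)$.
By \eqref{complete}, $G_i(a)\ll d(a)^{-1/(k+1)}$, and $n/(k+1)\geq7/3$.
So the sum formed with the $G_i$ may be extended to all $a$ with an error $O(P^{-1/3})=O(\delta)$.
By the Chinese remainder theorem,
\[
qB^{-n}N=\prod_{p^m\| q}\sigma(p^m)+O(\delta^{1/2}+P^3/C).
\]
The same bound for $G_i$ gives $\sigma(p^m)=1+O(p^{-4/3})$.
Using this for large $p$ and Lemma \ref{density} for the others, we see that the product exceeds a positive constant depending only on $k$ and $U$.
Choosing first $\delta$ and then $C$ gives $N>0$. \qed

\subsection{Proof of Theorem \ref{waring}}\label{proofwaring}

For $k\geq5$ we have $\Gamma(k)\geq K+1$.
Let $c$ be the integer to be represented, let $u_i$ be the leading coefficient of $f_i$, and put $u=\min_iu_i$ and $B=(c/u)^{1/k}$.
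Implied constants may now depend on the $f_i$.
With $S_i(\theta)=B^{-1}\sum_{1\leq x\leq B}\mathbf e(\theta f_i(x))$, the number $N$ of representations with all $x_i\in[1,B]$ satisfies
\[
B^{k-n}N=B^k\int_0^1\mathbf e(-c\theta)\prod_{i=1}^nS_i(\theta)\,d\theta.
\]

As before, \eqref{vmvt} gives $B^k\int_0^1|S_i|^K\ll B^\epsilon$.
By Lemma \ref{weyl}, the set where $|S_i|\geq\delta\geq B^{-\tau}$ has measure $O(\delta^{-2k-2}B^{-k})$.
Hence $B^k\int_0^1|S_i|^{n-1/2}\ll1$.

Fix $\delta>0$ and let $c\to\infty$.
Lemma \ref{weyl} gives a $P=P(\delta)\geq1/\delta$ such that $|S_1(\theta)|<\delta$ outside the arcs
\[
\theta=a/s+\beta B^{-k},\qquad s\leq P,\quad\gcd(a,s)=1,\quad|\beta|\leq P.
\]
So the complement of these arcs contributes $O(\delta^{1/2})$.
On the arcs, splitting $x$ into classes modulo $k!\,s$ gives
\[
S_i(\theta)=G_i(a/s)\int_0^1\mathbf e(\beta u_it^k)\,dt+o(1),
\]
where $G_i(a/s)$ is the mean of $\mathbf e(af_i(x)/s)$ over a period.
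The integral is $O((1+|\beta|)^{-1/k})$.
Each $f_i(k!\,y+r)$ with $0\leq r<k!$ has integer coefficients, so \eqref{complete} gives $G_i(a/s)\ll s^{-1/(k+1)}$.
The singular series and singular integral thus converge absolutely, uniformly in $c$.
Letting $\delta\to0$, we obtain
\[
B^{k-n}N=J\prod_p\lim_{m\to\infty}\sigma(p^m)+o(1).
\]
Here $J$ is the density at $u$ of $\sum_iu_it_i^k$ for $t$ uniform in $[0,1]^n$, which is positive and independent of $c$.
The factors of the product are $1+O(p^{-4/3})$, and Lemma \ref{density} bounds each of them below independently of $c$.
So $N>0$ for all large $c$. \qed

\appendix

\section{Quadratic and Cubic Polynomials}

\begin{lemma}\label{quadratic}
We have $\Gamma_2(2)\leq4$.
\end{lemma}
\begin{proof}
Let $f=ax^2+bx+f(0)$ be admissible, so that $2a$ and $a+b$ lie in $\Z_2$.
If $a\notin\Z_2$, then $f(2y)$ has an even quadratic coefficient and an odd linear coefficient, so it is surjective.
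If $a\in\Z_2$, then $a+b$ is odd, and $f$ is surjective when $b$ is odd.
We may therefore assume that every $f_i$ has $a$ odd and $b$ even.

After completing squares, we must solve $\sum_{i=1}^4u_ix_i^2=c$ with the $u_i$ odd.
The case $c=0$ is trivial, and by scaling we may assume that $4\nmid c$.
Lemma \ref{cover}, applied to the sets $\{0,u_i\}$, gives $x_1,x_2,x_3\in\{0,1\}$ with $\sum_{i\leq3}u_ix_i^2\equiv c\pmod4$, and these are not all zero.
A choice of $x_4\in\{0,2\}$ gives a solution modulo $8$.
It lifts to $\Z_2$ through an odd variable, since every element of $1+8\Z_2$ is a square.
\end{proof}

\begin{lemma}\label{cubic3}
If $p=k=3$, then the direct sum of any five admissible polynomials smoothly covers $\Z_3$.
\end{lemma}
\begin{proof}
Here $\alpha\leq1$ and $\rho=1$.
If some $f_i$ has $\alpha\leq0$, it smoothly covers a coset of $3\Z_3$, and two more polynomials suffice.
Otherwise each $f_i'/3$ is an integer-valued polynomial of degree at most $2$, so it lies in $\Z_3[x]$.
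Then $f_i\equiv f_i(0)+u_ix^3$ modulo $3\Z_3[x]$, and $u_i$ is a unit.
So each $f_i$ takes three values modulo $3$ and has the order $2$.
Since $f_1$ smoothly covers a coset of $9\Z_3$ and $8=2+2+2+2$, Corollary \ref{smooth} applies.
\end{proof}

\begin{lemma}\label{cubic2}
If $p=2$ and $k=3$, then the direct sum of any seven ordinary polynomials smoothly covers $\Z_2$.
\end{lemma}
\begin{proof}
Here $\alpha\leq2$ and $\rho=3$.
For an ordinary polynomial, $a_1\leq2$, and $a_{j+1}-a_j\leq2$ for $j\geq1$.
So of any two consecutive nonnegative integers, at least one is a level.
In particular, an ordinary polynomial has the order $4$ or else has both orders $2$ and $8$.

Suppose that some $f_i$ has $\alpha\leq1$.
It smoothly covers a coset of $16\Z_2$, and we need orders of the other six with sum $15$.
If all six have the order $4$, use $4+4+4+1+1+1$.
If some but not all of them do, use $8+4+1+1+1$.
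If none does, use $8+2+2+2+1$.

Suppose instead that every $f=f_i$ has $\alpha=2$, so that $f'=4g$ with $g$ integer-valued of degree at most $2$.
Simpson's rule is exact for $g$, and gives
\[
f(x+2)-f(x)=\tfrac43\bigl(g(x)+4g(x+1)+g(x+2)\bigr)\equiv4\Delta^2g\pmod8.
\]
The constant $\Delta^2g$ is odd, because $f$ is ordinary.
Thus $f$ has the order $4$, the difference $f(1)-f(0)$ is odd, and
\[
z^{f(0)}+z^{f(1)}+z^{f(2)}+z^{f(3)}\equiv(1+z^4)\bigl(z^{f(0)}+z^{f(1)}\bigr)\pmod{T^8}
\]
has order $5$.
One of $3$ and $4$ is a level, so $f$ also has the order $8$ or $16$.
Now $f_1$ smoothly covers a coset of $32\Z_2$, and
\[
31=16+5+5+5=8+5+5+5+4+4.
\]
So the other six polynomials have orders with sum $31$, and Corollary \ref{smooth} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Mitkin} D.~A.~Mit'kin, two papers on Waring's problem, for one polynomial and for different polynomials; items [11] and [12] in the bibliography of \cite{CKOSW}, described in Section 3 of that paper.
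\end{thebibliography}

\end{document}
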